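\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Hessian quotient equations between convex domains]{Positive Hessian quotient equations between arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the second boundary value problem for the operators $\frac{\sigma_n}{\sigma_{n-k}}$, $1\le k\le n-1$, between any two bounded convex domains, up to a constant factor in the right-hand side. The solution is unique up to an additive constant, and its gradient is a smooth diffeomorphism. This extends the theorem of Brenier and Caffarelli beyond the Monge--Amp\`ere operator. It yields convex hypersurfaces with prescribed projection and Gauss image whose $k$-th curvature is prescribed, up to a factor, as a function of the normal.
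\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix, with $\sigma_0=1$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The positive Hessian quotient operators
\[\frac{\sigma_n}{\sigma_{n-k}}(W)=\frac1{\sigma_k(W^{-1})},\qquad W\in\Gamma_n,\]
arise when the $k$-th curvature of a convex hypersurface is prescribed in terms of its normal, as in the problem of Alexandrov and Chern \cite{GG02}. Their concavity was studied by Guan and Sroka \cite{GS25}, with a view to second order estimates \cite{Lu25,S25}. A basic question is in which settings the equation can be solved, up to a constant factor, for all data. Sroka \cite{S25} proved this on closed surfaces carrying an admissible function, whereas the complex equation is obstructed.

We answer this question for the second boundary value problem, in which the image of the gradient is prescribed. Fix $s\in\{-1,0,1\}$ and put
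\[\omega(x)=\sqrt{1+s|x|^2},\quad g(x)=I+s\,x\otimes x,\quad W[u]=(\omega g)^{1/2}D^2u\,(\omega g)^{1/2}.\]
For $s=0$ we have $W[u]=D^2u$. For $s=1$ and $s=-1$, $W[u]$ represents the Codazzi tensor $\nabla^2h+sh\,\mathrm{Id}$, $h=u/\omega$, in a projective chart of the sphere and of hyperbolic space.

\begin{theorem}\label{main}
Let $1\le k\le n-1$ and let $\Omega,\Omega^*\subset\R^n$ be bounded convex domains, with $\overline\Omega\subset B_1$ if $s=-1$. For every positive $f\in C^\infty(\overline\Omega)$ there are $c>0$ and $u\in C^\infty(\Omega)$ such that
\begin{equation}\label{P}
\frac{\sigma_n}{\sigma_{n-k}}(W[u])=cf,\qquad D^2u>0,\qquad Du(\Omega)=\Omega^*.
\end{equation}
The constant $c$ is unique, and $u$ is unique up to an additive constant.
\end{theorem}

Nothing is assumed about the boundaries; both domains may be polytopes. Let
\begin{equation}\label{Leg}
v(y)=\sup_{x\in\Omega}\,(x\cdot y-u(x)),\qquad y\in\R^n,
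\end{equation}
and let $\kappa[v]$ denote the eigenvalues of $D^2v$ with respect to $(\omega g)(Dv)$. For $s=1$ and $s=-1$ these are the principal curvatures of the graph of $v$ in $\R^{n+1}$ and in $\R^{n,1}$. They are the reciprocals of the eigenvalues of $W[u]$, so Theorem \ref{main} has the following equivalent form.

\begin{corollary}
For $k,\Omega,\Omega^*,f$ as above, there are a unique $c>0$ and, up to an additive constant, a unique $v\in C^\infty(\Omega^*)$ with
\[\sigma_k(\kappa[v])=cf(Dv),\qquad D^2v>0,\qquad Dv(\Omega^*)=\Omega.\]
\end{corollary}

For example, every bounded convex domain carries a convex graph of constant mean curvature whose Gauss image is any given convex domain with closure in the open hemisphere. Taking $s=0$, $k=1$, $f=1$, we find that any two bounded convex domains are related by a Lipschitz harmonic diffeomorphism.

For $k=n$, Theorem \ref{main} is due to Brenier \cite{B91} and Caffarelli \cite{C92}. For other Hessian and curvature operators, the problem was treated by Urbas \cite{U01,U02}, von Nessi \cite{vN10} and Brendle--Warren \cite{BW10}. The closest results are those of Huang--Wei--Ye \cite{HWY} for constant mean curvature and of Huang--Qu--Wang--Wo \cite{HQWW} for constant $k$-th curvature. These works concern smooth uniformly convex domains, and their estimates depend on the curvature of the boundaries. Purely local estimates cannot replace them, because for $k\ge3$ there are singular convex solutions \cite{U90,Lu25}.

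Caffarelli excludes singularities by using the Monge--Amp\`ere measure and its affine invariance. Our substitute holds for all Hessian quotients. We say that a convex function $v$ satisfies $\frac{\sigma_k}{\sigma_l}(D^2v)\ge\theta$ in the viscosity sense if $\frac{\sigma_k}{\sigma_l}(D^2Q)\ge\theta$ whenever $Q$ is a quadratic polynomial with $D^2Q>0$ and $v-Q$ has a local maximum. A \emph{contact set} of $v$ is the set where $v$ equals one of its supporting affine functions.

\begin{theorem}\label{flat}
Let $0\le l<k\le n$. Let $u$ be a bounded convex function on a bounded convex domain $\Omega$, define $v$ by \eqref{Leg}, and let $\Omega^*$ be open. Suppose that for some $\theta>0$, in the viscosity sense,
\begin{equation}\label{two}
\frac{\sigma_k}{\sigma_l}(D^2v)\ge\theta\ \text{ in }\Omega^*,\qquad
\frac{\sigma_{n-l}}{\sigma_{n-k}}(D^2u)\ge\theta\ \text{ in }\Omega.
\end{equation}
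Then every contact set of $v$ which meets $\Omega^*$ has dimension at most $n-k$.
\end{theorem}

If $Du$ is a diffeomorphism onto $\Omega^*$, then \eqref{two} says exactly that $\theta\le\frac{\sigma_k}{\sigma_l}(D^2v)\le\theta^{-1}$.

\begin{remark}
In contrast with the case $k=n$, the function $f$ in \eqref{P} cannot in general depend arbitrarily on $Du$. Indeed, $r^{1-n}\int_{B_r}\Delta v$ is nondecreasing for convex $v$. Hence $\Delta v=c\varphi(y)$ has no convex solution in a ball if $\varphi$ is sufficiently concentrated near the center.
\end{remark}

We do not study boundary regularity for general convex domains, nor existence for the remaining quotients $\frac{\sigma_k}{\sigma_l}$. Below, $C$ and $\theta$ denote large and small positive constants under control.

\section{Proof of Theorem \ref{flat}}

By John's theorem, a convex body $K$ satisfies $z+E\subset K\subset z+nE$, where $z+E$ is its inscribed ellipsoid of maximal volume and $E$ is centered at $0$. We call the semi-axes of $E$ the \emph{axes} of $K$. If $K$ contains a $d$-dimensional ball of radius $r$, then at least $d$ of its axes are $\ge r/n$.

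\begin{lemma}\label{axes}
Let $\frac{\sigma_k}{\sigma_l}(D^2v)\ge\theta$ in the viscosity sense near a convex body $K$ with axes $a_1\le\dots\le a_n$. If $0\le v\le t$ on $K$, then
\[a_{l+1}\cdots a_k\le C(n,\theta)\,t^{(k-l)/2}.\]
\end{lemma}

\begin{proof}
In coordinates adapted to $z+E$, put $Q=2t\sum y_i^2/a_i^2$. Then $v-Q$ is nonnegative at the center of this ellipsoid and negative on its boundary, so it has an interior maximum. Therefore
\[\theta\le\frac{\sigma_k}{\sigma_l}(D^2Q)\le\binom nk\prod_{i=l+1}^k\frac{4t}{a_i^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
As in \cite{C90,C92}, we tilt a supporting plane at an exposed point. We then compare the resulting section with its polar body, one axis at a time.

Suppose that a contact set $\Sigma$ contains a point $y_1\in\Omega^*$ and has dimension $n-j$, with $j\le k-1$. The hypotheses are preserved when we translate the variables or add affine functions. So we may assume $v\ge0$ and $\Sigma=\{v=0\}$.

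Let $h_\Omega$ be the support function of $\Omega$. Since $v-h_\Omega$ is bounded, $\Sigma$ contains no line. It therefore has an exposed point \cite[Section 18]{R70}, which we take to be $0$. Let $V$ be the linear span of $\Sigma$. Choose a unit vector $e\in V$ with $e\cdot y<0$ on $\Sigma\setminus\{0\}$, and $R>0$ with $e\cdot y_1>-R$. The set
\[\Sigma_R=\Sigma\cap\{e\cdot y\ge-R\}\]
has dimension $n-j$. It contains no ray from $0$, so it is compact.

As $\epsilon\downarrow0$, the closed convex sets
\[S=S_\epsilon=\{y: v(y)\le\epsilon(e\cdot y+R)\}\]
decrease to $\Sigma_R$. By convexity they are bounded for small $\epsilon$ and converge to $\Sigma_R$ in the Hausdorff metric. Each contains $0$ in its interior. Let $a_1\le\dots\le a_n$ be the axes of $S$, and $b_1\ge\dots\ge b_n$ those of the polar body $S^\circ$.

\medskip
\textbf{Step 1.} For a small $t>0$ independent of $\epsilon$, the body $y_1+t(S-y_1)$ lies in $S\cap\Omega^*$. Since $0\le v\le C\epsilon$ on $S$, Lemma \ref{axes} gives
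\begin{equation}\label{a}
a_{l+1}\cdots a_k\le C\epsilon^{(k-l)/2}.
\end{equation}
On the other hand, $S\supset\Sigma_R$ gives $a_{j+1}\ge\theta$. This contradicts \eqref{a} if $j\le l$. Hence $l+1\le j+1\le k$.

\medskip
\textbf{Step 2.} Let $x\in K^*:=\epsilon e+\frac{\epsilon R}2S^\circ$. The convex function $v(y)-x\cdot y$ vanishes at $0$ and is at least $\epsilon R/2$ on $\partial S$. So it tends to $+\infty$ at infinity and attains its minimum in $S$. The first fact gives $x\cdot y<h_\Omega(y)$ for all $y\neq0$, that is, $x\in\Omega$. The second gives
\[0\le u(x)=\max_{y\in S}\,(x\cdot y-v(y))\le C\epsilon.\]
Apply Lemma \ref{axes} to $u$ on $K^*$, with $(n-l,n-k)$ in place of $(k,l)$. Since the $b_i$ are in decreasing order, we obtain
\begin{equation}\label{b}
b_{l+1}\cdots b_k\le C\epsilon^{-(k-l)/2}.
\end{equation}

\medskip
\textbf{Step 3.} Let $z+E$ be the John ellipsoid of $S$. As $0\in S$, we have $S\subset2nE$, so $S^\circ\supset\frac1{2n}E^\circ$. By the min-max principle,
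\begin{equation}\label{ab}
a_ib_i\ge\frac1{2n^2},\qquad 1\le i\le n.
\end{equation}
Next, $\delta:=\max_{y\in S}\big(\operatorname{dist}(y,V)+(e\cdot y)_+\big)$ tends to $0$ with $\epsilon$, and
\[S^\circ\supset\{q+te:\ q\in V^\perp,\ |q|\le\delta^{-1},\ 0\le t\le\delta^{-1}\}.\]
This set contains a $(j+1)$-dimensional ball of radius $1/(2\delta)$. Thus $b_{j+1}\to\infty$, and so $a_{j+1}b_{j+1}\to\infty$. Together with \eqref{ab}, this shows that $\prod_{i=l+1}^ka_ib_i\to\infty$, contradicting \eqref{a} and \eqref{b}.
\end{proof}

\section{Jacobi inequality and an interior estimate}

We need a Pogorelov estimate with a nonconvex barrier and a right-hand side depending on the normal. Estimates of this kind were proved in \cite{CW01,SUW04} and, with gradient dependence, in \cite{GRW15,LRW16}. We give a short proof of the version used here. It rests on a concavity inequality of the type found in \cite{Lu23,GS25}. In this section $G=\log\sigma_k(\kappa)$ and $G_i=\partial G/\partial\kappa_i$.

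\begin{lemma}\label{conc}
Let $2\le k\le n-1$. There are $\delta_0,\epsilon_0\in(0,1)$, depending only on $n$, such that if $\kappa_1\ge\dots\ge\kappa_n>0$ and $\kappa_k\le\delta_0\kappa_1$, then for all $t\in\R^n$
\begin{equation}\label{conc1}
-D^2G(t,t)+(DG\cdot t)^2+\frac2{\kappa_1}\sum_{i>1}G_it_i^2\ge(1+\epsilon_0)\frac{t_1^2}{\kappa_1^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma_k=a(\kappa_1+q)$, where $a=\sigma_{k-1}(\kappa')$, $q=\sigma_k(\kappa')/a$ and $\kappa'=(\kappa_2,\dots,\kappa_n)$. Let a dot denote the derivative in the direction $t$, and set $z=(t_1+\dot q)/(\kappa_1+q)$. Then $DG\cdot t=\dot a/a+z$. Since $a^{1/(k-1)}$ and $q$ are concave,
\[-D^2G(t,t)+(DG\cdot t)^2\ge z^2+\frac1{k-1}\Big(\frac{\dot a}a\Big)^2+\Big(\frac{\dot a}a+z\Big)^2\ge\frac{k+1}k z^2.\]
For $i>1$ the derivatives $q_i$ satisfy $0\le q_i\le1$ and, by Euler's identity, $q_i\kappa_i\le q\le C\kappa_k$. Also $G_i\ge\theta/\max(\kappa_i,\kappa_k)$. Hence $q_i^2\le q_i\le C\kappa_kG_i$, and
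\[\frac{\dot q^2}{\kappa_1^2}\le\frac{C\delta_0}{\kappa_1}\sum_{i>1}G_it_i^2.\]
Now $t_1/\kappa_1=(1+q/\kappa_1)z-\dot q/\kappa_1$. By the Cauchy--Schwarz inequality, $t_1^2/\kappa_1^2$ is at most $\frac k{k+1}+C\delta_0$ times the left side of \eqref{conc1}. Take $\delta_0$ small.
\end{proof}

\begin{proposition}\label{Pog}
Let $k,\Omega$ be as in Theorem \ref{main} and $\psi\in C^2(\overline\Omega)$. Let $v$ be smooth on a closed ball $\overline U$, with
\[D^2v>0,\qquad Dv(\overline U)\subset\Omega,\qquad \log\sigma_k(\kappa[v])=\psi(Dv).\]
Let $w$ be a quadratic polynomial with $w<v$ on $\partial U$, such that the eigenvalues of $D^2w$ with respect to $g(x)$ lie in $\Gamma_k$ for all $x\in\overline\Omega$. Then
\[(w-v)_+^\beta\,|D^2v|\le C\quad\text{in }U,\]
where $\beta$ and $C$ depend only on $n$, $\Omega$, $\|\psi\|_{C^2}$ and $\|w-v\|_{C^1(U)}$.
\end{proposition}

\begin{proof}
For $k=1$ the equation bounds $D^2v$, so let $k\ge2$. Put $p=Dv$. We use covariant derivatives of the metric $g(p)$, whose Christoffel symbols are $s\,\partial_mv\,\partial_{ij}v/\omega^2$. The tensor $b=D^2v/\omega$ is Codazzi. At a given point choose an orthonormal frame $e_i$ with $b_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1\ge\dots\ge\kappa_n$. The Gauss equation gives
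\begin{equation}\label{comm}
b_{11ii}=b_{ii11}+s\kappa_1\kappa_i(\kappa_1-\kappa_i).
\end{equation}
With $X_i=\omega g\,e_i\in\R^n$, direct computation gives
\begin{equation}\label{dp}
\nabla_ip=\kappa_iX_i,\qquad
\nabla_{ii}p=\sum_mb_{iim}X_m+\frac{2s}{\omega^2}(p\cdot\nabla_ip)\nabla_ip.
\end{equation}
Set $d_m=D\psi\cdot X_m$ and $\LL=\sum_iG_i\nabla_{ii}-\sum_md_m\nabla_m$. Differentiating the equation, we get $\sum_iG_ib_{iim}=\kappa_md_m$. We also have $\sum_iG_i\kappa_i=k$ and $\frac kn\le G_1\kappa_1\le1$.

Let $\rho=e^{\mu|p|^2}$ with $\mu=\max_{\overline\Omega}\omega^{-2}$. By \eqref{dp}, the third order terms in $\LL\rho$ cancel the first order terms, and
\begin{equation}\label{rho}
\LL\rho=2\mu\rho\sum_iG_i\Big(|\nabla_ip|^2+2\big(\mu+\tfrac s{\omega^2}\big)(p\cdot\nabla_ip)^2\Big)\ge\theta\kappa_1.
\end{equation}
Moreover $\sum_iG_i\rho_i^2\le C\kappa_1$. For $\eta=w-v$ we have $\nabla_{ii}\eta=D^2w(e_i,e_i)+O(\kappa_i)$. G\r{a}rding's inequality gives $\sum_iG_iD^2w(e_i,e_i)\ge0$, so
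\begin{equation}\label{eta}
\LL\eta\ge-C.
\end{equation}

Consider a maximum point of $\kappa_1\eta^\beta e^{A\rho}$ in $\{\eta>0\}$. Since $\kappa_k^k\le\sigma_k\le C$, we may assume $\kappa_k\le\delta_0\kappa_1$ there. Define $\varphi$ by requiring $\varphi\eta^\beta e^{A\rho}$ to equal the maximum identically. Then $\varphi$ touches $\kappa_1$ from above. If $r$ is the multiplicity of $\kappa_1$, then by \cite[Lemma 5]{BCD17}
\[b_{ijm}=\delta_{ij}\varphi_m\ \ (i,j\le r),\qquad
\varphi_{ii}\ge b_{11ii}+2\sum_{j>r}\frac{b_{1ji}^2}{\kappa_1-\kappa_j}.\]
Put $t_i=b_{ii1}$. By the Codazzi property, $t_i=\varphi_i=0$ for $1<i\le r$. Differentiating the equation twice and using \eqref{dp}, we find
\[\sum_iG_ib_{ii11}\ge-D^2G(t,t)+2\sum_{i>r}\frac{G_i-G_1}{\kappa_1-\kappa_i}\varphi_i^2+\sum_md_m\varphi_m-C\kappa_1^2.\]
Combine these facts with \eqref{comm}, keeping only the terms $b_{1ji}^2$ with $i=1$ or $i=j$. This gives
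\[\LL\varphi\ge-D^2G(t,t)+\frac2{\kappa_1}\sum_{i>1}G_i(t_i^2+\varphi_i^2)-C\kappa_1^2.\]
Since $|DG\cdot t|\le C\kappa_1$ and $G_1\le1/\kappa_1$, Lemma \ref{conc} yields the Jacobi inequality
\begin{equation}\label{Jac}
\LL\log\varphi\ge\epsilon_0\sum_iG_i(\log\varphi)_i^2-C\kappa_1.
\end{equation}
Finally, $\beta\eta_i/\eta=-(\log\varphi)_i-A\rho_i$. Apply $\LL$ to the constant function $\log\varphi+\beta\log\eta+A\rho$ and use \eqref{rho}--\eqref{Jac}:
\[0\ge\Big(\epsilon_0-\frac2\beta\Big)\sum_iG_i(\log\varphi)_i^2+\Big(A\theta-C-\frac{CA^2}\beta\Big)\kappa_1-\frac{C\beta}\eta.\]
Choose $A$ large and then $\beta$ large. We get $\eta\kappa_1\le C$ at the maximum point, and the estimate follows.
\end{proof}

\section{Uniformly convex domains}

For a smooth positive definite matrix field $B$ on $\overline\Omega$, put
\[\Phi(x,A)=\sigma_k\big((B(x)AB(x))^{-1}\big),\qquad A>0.\]
With $B=f^{-1/(2k)}(\omega g)^{1/2}$, the equation in \eqref{P} reads $\Phi(x,D^2u)=1/c$.

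\begin{lemma}\label{Phi}
We have $|D_x\Phi|\le C\Phi$ and, for every $\xi\in\R^n$ and symmetric $Z$,
\[\frac{d^2}{dt^2}\Big|_{t=0}\Phi(x+t\xi,A+tZ)\ge-C|\xi|^2\Phi(x,A),\]
with $C$ independent of $A$ and $Z$. In particular, $\Phi$ is convex in $A$.
\end{lemma}

\begin{proof}
The number $\sigma_k(S)/\binom nk$ is the average of $\det(S|_E)$ over all $k$-planes $E$, where $S|_E$ is the restricted quadratic form. The substitution $E\mapsto B(x)^{-1}E$ gives
\[\Phi(x,A)=\int\det(A^{-1}|_E)\,m(x,E)\,dE\]
with $m$ smooth and positive. So it suffices to show that $\log\det(A^{-1}|_E)$ is convex in $A$. By a linear change of variables we may check this at $A=I$. If $P$ is the orthogonal projection onto $E$, the second derivative there in the direction $Z$ is $2|PZ|^2-|PZP|^2\ge0$.
\end{proof}

The proof of the next proposition follows the boundary arguments of Urbas \cite{U01} and Brendle--Warren \cite{BW10}. We include it because we need arbitrary dependence on $x$.

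\begin{proposition}\label{smooth}
If $\Omega$ and $\Omega^*$ are smooth and uniformly convex, there are $c>0$ and a uniformly convex $u\in C^\infty(\overline\Omega)$ with $\Phi(x,D^2u)=1/c$ and $Du(\Omega)=\Omega^*$. Moreover, $c$ and $1/c$ are bounded in terms of $n$, $\sup(|B|+|B^{-1}|)$, and the inradii and diameters of the domains.
\end{proposition}

\begin{proof}
We first derive a priori estimates.

\medskip
\textbf{Step 1: the constant.} Note that $\Phi(x,A)$ is comparable to $\sigma_k(A^{-1})$. At some point $\det D^2u=|\Omega^*|/|\Omega|$, and there Maclaurin's inequality gives $\Phi\ge\theta$.

For the opposite bound, let $B_r(q)\subset\Omega^*$, $x_*\in\Omega$ and $\epsilon=r/(2\operatorname{diam}\Omega)$. Let $x_1$ minimize $u-q\cdot x-\frac\epsilon2|x-x_*|^2$ on $\overline\Omega$. Then $x_1$ also minimizes $u-y\cdot x$ for $y=q+\epsilon(x_1-x_*)\in\Omega^*$. So $x_1$ is an interior point. There $D^2u\ge\epsilon I$, whence $\Phi\le C$.

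\medskip
\textbf{Step 2: the linearized operator.} Let $L=a^{ij}\partial_{ij}$ with $a^{ij}=-\Phi^{-1}\partial\Phi/\partial A_{ij}$, and put
\[\T=\sum a^{ii},\qquad\T^*=\sum a^{ij}u_{im}u_{jm},\qquad M=1+\max|D^2u|.\]
Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $(BD^2uB)^{-1}$. By Step 1, $\T$ is comparable to $\sum\mu_i^2\,\partial_i\sigma_k(\mu)$, hence to $\mu_1$, and $\T^*$ is comparable to $\sigma_{k-1}(\mu)$. Thus $\T\ge\theta$, $\T^*\le C\T^k$ and $\T^*\le CM$. Consequently
\begin{equation}\label{TT}
\T^*\le CM^{1-1/k}\,\T.
\end{equation}
By Lemma \ref{Phi}, $|Lu_\xi|\le C$ and $Lu_{\xi\xi}\ge-C$ for unit vectors $\xi$. In particular, $|L\Psi(x,Du)|\le C(\T+\T^*)$ for every fixed smooth function $\Psi$.

Let $\phi$ and $\phi^*$ be smooth uniformly concave functions on $\overline\Omega$ and $\overline{\Omega^*}$ which vanish on the boundaries. Put $H=\phi^*(Du)$. Then $L\phi\le-\theta\T$ and $LH\le-\theta\T^*+C$. So for large $A_0$ the function $\zeta=A_0\phi+H$ satisfies
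\[L\zeta\le-\theta(\T+\T^*),\qquad\zeta|_{\partial\Omega}=0.\]

\medskip
\textbf{Step 3: obliqueness.} Put $\nu=D\phi$, $\beta=D\phi^*(Du)$ and $\chi=\beta\cdot\nu$. On $\partial\Omega$ we have $D^2u\,\beta=DH=\alpha\nu$ with $\alpha\ge0$. Since $\alpha\chi=u_{\beta\beta}>0$, the vector $\beta$ points inward.

For large $A$, the function $\chi+A\zeta$ is a supersolution of $L$. It therefore attains its minimum at a minimum point of $\chi|_{\partial\Omega}$. Its derivative along $\beta$ at that point gives
\[0\le D^2\phi(\beta,\beta)+\alpha D^2\phi^*(\nu,\nu)+A(A_0+\alpha)\chi\le(1+\alpha)(C\chi-\theta).\]
Hence $\chi\ge\theta$ on $\partial\Omega$. Also, \eqref{TT} gives $LH\ge-CM^{1-1/k}\T$. By the maximum principle $H\le CM^{1-1/k}\phi$, so
\begin{equation}\label{alpha}
\alpha\le CM^{1-1/k}.
\end{equation}

\medskip
\textbf{Step 4: second derivatives.} Let $N=u_{ee}(x_0)$ be the maximum of $D^2u$ over unit tangent vectors to $\partial\Omega$. At a boundary point, any unit vector $\xi$ can be written as $\tau+t\beta$ with $\tau$ tangent and $t=\xi\cdot\nu/\chi$. Since $u_{\tau\beta}=0$,
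\begin{equation}\label{split}
u_{\xi\xi}\le N|\xi-t\beta|^2+t^2\alpha\chi\quad\text{on }\partial\Omega.
\end{equation}
The function $u_{\xi\xi}-C\phi$ is a subsolution of $L$. So \eqref{alpha} and \eqref{split} give $M\le C(1+N)$, and we may assume $N\ge1$.

Taking $\xi=e$ in \eqref{split}, we get $u_{ee}/N+2t\,\beta\cdot e-Ct^2\le1$ on $\partial\Omega$, with equality at $x_0$. As $\chi\ge\theta$, the expression $2t\,\beta\cdot e-Ct^2$ agrees on $\partial\Omega$ with $\Psi(x,Du)$ for a smooth $\Psi$ with controlled derivatives. For large $A$, the function $u_{ee}/N+\Psi-A\zeta$ is a subsolution, so its maximum is attained at $x_0$. Differentiating along $\beta$ gives
\[u_{ee\beta}(x_0)\le CN(1+\alpha).\]
On the other hand, differentiating $H=0$ twice along the boundary gives $H_{ee}=\alpha\phi_{ee}$ at $x_0$. That is,
\[u_{ee\beta}=-D^2\phi^*(Du_e,Du_e)+\alpha\phi_{ee}\ge\theta N^2-C\alpha.\]
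By \eqref{alpha}, $N^2\le CN^{2-1/k}$. So $M\le C$. Maclaurin's inequality gives $\det D^2u\ge\theta$, and hence $D^2u\ge\theta I$.

\medskip
\textbf{Step 5: existence.} The problem $\Phi(x,D^2u)=1/c$, $\phi^*(Du)|_{\partial\Omega}=0$ is now uniformly elliptic and uniformly oblique, and $-\Phi$ is concave in $D^2u$. The $C^{2,\alpha}$ estimate of Lieberman--Trudinger \cite{LT86} and Schauder theory bound all derivatives of $u$, once its additive constant is fixed.

By Hopf's lemma and the Fredholm alternative, $(w,a)\mapsto(Lw-a,\ \beta\cdot Dw)$ is an isomorphism from $(C^{2,\alpha}(\overline\Omega)/\R)\times\R$ onto $C^\alpha(\overline\Omega)\times C^{1,\alpha}(\partial\Omega)$. So the continuity method applies. We deform each domain to a ball inside it by Minkowski combinations, and $B$ linearly to $I$. The resulting problem has a quadratic solution.
\end{proof}

\section{Proof of Theorem \ref{main}}

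We use the following case of the constant rank theorem of Bian and Guan \cite[Theorem 1.1]{BG09}.

\begin{lemma}[Bian--Guan]\label{CR}
Let $F(A,p)$ be smooth, and let $A\mapsto F(A^{-1},p)$ be convex on positive matrices for each $p$. If $v$ is a smooth convex solution of $F(D^2v,Dv)=0$ in a domain, and the equation is elliptic at $v$, then $D^2v$ has constant rank.
\end{lemma}

\begin{proof}[Proof of existence]
Exhaust $\Omega$ and $\Omega^*$ by smooth uniformly convex domains $\Omega_m$ and $\Omega_m^*$. Let $(c_m,u_m)$ be given by Proposition \ref{smooth}, with $u_m$ vanishing at a fixed point. Let $v_m$ be the transform \eqref{Leg} of $u_m$, taken over $\Omega_m$.

Along a subsequence, $c_m\to c\in(0,\infty)$ and $u_m$ converges locally uniformly to a Lipschitz convex function $u$ with $\partial u(\Omega)\subset\overline{\Omega^*}$. The $v_m$ converge locally uniformly to its transform $v$. In $\Omega_m^*$ we have
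\[\sigma_k(\kappa[v_m])=\frac1{c_mf(Dv_m)},\qquad\theta\le\sigma_k(D^2v_m)\le\theta^{-1},\]
with $\theta$ independent of $m$. In the limit we obtain, in the viscosity sense,
\begin{equation}\label{lim}
\sigma_k(D^2v)\ge\theta\ \text{ in }\Omega^*,\qquad\frac{\sigma_n}{\sigma_{n-k}}(D^2u)\ge\theta\ \text{ in }\Omega.
\end{equation}

\medskip
\textbf{Step 1: $v$ is smooth in $\Omega^*$.} The barrier in this step is modeled on Mooney's argument for $\sigma_2$ \cite{M21}. Fix a point of $\Omega^*$, which we take as the origin, and a supporting affine function $\ell$ of $v$ there. By Theorem \ref{flat} with $l=0$, there are orthogonal coordinates $(y',y'')\in\R^k\times\R^{n-k}$ in which $\{v=\ell\}\subset\{y'=0\}$. Take $\overline{B_r}\subset\Omega^*$ and put
\[Q=\Lambda|y'|^2-|y''|^2+\tfrac12r^2,\qquad w=\ell+\delta Q.\]
With respect to $g(x)$, $x\in\overline\Omega$, the form $D^2Q$ has $k$ eigenvalues $\ge\Lambda/C$, and the others are $\ge-C$. Fix $\Lambda$ so large that these eigenvalues lie in $\Gamma_k$.

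On the compact set $\partial B_r\cap\{Q\ge0\}$ we have $y'\neq0$, hence $v>\ell$. So for small $\delta>0$ we have $w<v$ on $\partial B_r$, while $w(0)>v(0)$. Proposition \ref{Pog} now bounds $D^2v_m$ near $0$, uniformly for large $m$. There $\kappa[v_m]$ stays in a compact subset of $\Gamma_k$, so the Evans--Krylov and Schauder estimates apply. Thus $v\in C^\infty(\Omega^*)$, and
\begin{equation}\label{dual}
\sigma_k\big(B(Dv)^{-1}D^2v\,B(Dv)^{-1}\big)=1/c.
\end{equation}

\medskip
\textbf{Step 2: $\Omega\subset Dv(\Omega^*)$.} Let $\tilde u(x)=\sup_{y\in\Omega^*}(x\cdot y-v(y))$ for $x\in\R^n$. Since $\partial u(\Omega)\subset\overline{\Omega^*}$, we have $\tilde u=u$ in $\Omega$. By \eqref{lim}, Theorem \ref{flat} applies with the two functions exchanged and with $(n,n-k)$ in place of $(k,l)$. Hence every contact set of $\tilde u$ which meets $\Omega$ is a point.

Let $x\in\Omega$ and $y\in\partial u(x)$. Suppose that $y\in\partial\Omega^*$, and let $e$ be an outer normal to $\Omega^*$ at $y$. The definition of $\tilde u$ gives $\tilde u(x+te)\le\tilde u(x)+t\,y\cdot e$ for $t\ge0$. So this ray lies in a contact set, which is impossible. Therefore $y\in\Omega^*$ and $x=Dv(y)$.

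\medskip
\textbf{Step 3.} By Step 2 and Sard's theorem, $D^2v$ has rank $n$ somewhere. By Lemma \ref{Phi}, Lemma \ref{CR} applies to \eqref{dual}, so $D^2v>0$ throughout $\Omega^*$. Then $Dv$ is injective, and its image is an open subset of $\overline\Omega$ containing $\Omega$. Hence $Dv:\Omega^*\to\Omega$ is a diffeomorphism with inverse $Du$, and \eqref{dual} becomes \eqref{P}.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $(c_i,u_i)$, $i=1,2$, solve \eqref{P}, and let $v_i$ be the transforms \eqref{Leg}. Put $\mathcal H(x,A)=\Phi(x,A^{-1})^{1/k}$, so that
\[\mathcal H(Dv_i,D^2v_i)=\gamma_i:=c_i^{-1/k}\quad\text{in }\Omega^*.\]
On positive matrices, $\mathcal H$ is increasing, concave and homogeneous of degree one in $A$. It satisfies $\mathcal H\ge\theta(\det A)^{1/n}$ and $|D_x\log\mathcal H|\le C$.

Let $\zeta$ be smooth on $\R^n$ with $D^2\zeta>0$, and suppose that $D\zeta$ takes values in a closed ball contained in $\Omega$. Since $v_i-h_\Omega$ is bounded, for $0<t<1$ the function
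\[(1-t)v_1+t\zeta-v_2\]
attains its maximum over $\R^n$ at some point $y_t$. Take $x\in\partial v_1(y_t)\subset\overline\Omega$. Then $x_t=(1-t)x+tD\zeta(y_t)$ belongs both to $\Omega$ and to $\partial v_2(y_t)$. Hence $y_t=Du_2(x_t)\in\Omega^*$. At this point $D^2v_2\ge(1-t)D^2v_1+tD^2\zeta$ and $|x_t-x|\le t\operatorname{diam}\Omega$. It follows that
\begin{equation}\label{uniq}
\gamma_2\ge(1-Ct)\gamma_1+t\theta\big(\det D^2\zeta(y_t)\big)^{1/n},
\end{equation}
with $C$ and $\theta$ independent of $\zeta$ and $t$. Letting $t\to0$ and using symmetry, we get $c_1=c_2$. Then \eqref{uniq} gives $\det D^2\zeta(y_t)\le C_1$, with $C_1$ independent of $\zeta$ and $t$.

We now choose $\zeta$ so that this bound keeps $y_t$ away from $\partial\Omega^*$. Let $\rho$ be the gauge function of $\Omega^*$ about an interior point, and let $\rho_\delta$ be a mollification with $|\rho_\delta-\rho|\le\delta$. Fix $x_*\in\Omega$ and set
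\[\zeta=x_*\cdot y+\epsilon\sqrt{1+|y|^2}+\epsilon\delta\log\big(1+e^{(\rho_\delta-1)/\delta}\big).\]
For a small $\epsilon$ independent of $\delta$, this function has the required properties. For small $\delta$, convexity gives $|D\rho_\delta|\ge\theta$ on $\{|\rho-1|\le\delta\}$, and so $\det D^2\zeta\ge\theta\epsilon^n/\delta$ on that set. Fix $\delta$ so that this exceeds $C_1$.

Then $y_t\in\{\rho\le1-\delta\}$ for all $t$. Letting $t\to0$, we see that $v_1-v_2$ attains its maximum inside $\Omega^*$. By the strong maximum principle it is constant in $\Omega^*$. Hence $u_1-u_2$ is constant.
\end{proof}

\end{document}
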